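\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\1{\mathbf{1}}
\def\d{{\rm d}}
\def\sd{\sqrt{\Delta}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\title{On Identification of Threshold Diffusion Processes from Discrete Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the thresholds of an ergodic diffusion with switching trend, observed at the times $0,\Delta,\dots,n\Delta=T$. For every bounded step and $T\to\infty$ the optimal rate is $\max(T^{-1},\Delta^{1/4}T^{-1/2})$. The singular limit known for continuous observations appears if and only if $T^2\Delta\to0$. If $T^2\Delta\to\infty$, in particular for a fixed step, the problem is regular. At the boundary a new family of limit likelihood ratios arises. In each case we find the limit laws of the maximum likelihood and Bayesian estimators and prove that the latter is efficient. We also give an explicit estimator which keeps the efficient limit law when the trend is an unknown H\"older function on each side of the threshold, and we find the critical step beyond which this is impossible.
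\end{abstract}

\section{Introduction}

A basic example of a diffusion with switching trend is the threshold Ornstein--Uhlenbeck (TOU) process
\begin{equation}\label{tou}
\d X_t=-\rho_1X_t\1_{\{X_t\le\theta\}}\d t-\rho_2X_t\1_{\{X_t>\theta\}}\d t+\sigma\,\d W_t .
\end{equation}
Its Euler scheme is a threshold autoregressive (TAR) time series. In both models the estimation of $\theta$ is a singular problem. For the TAR series of length $n$ the rate is $1/n$ and the limit involves a compound Poisson process (Chan \cite{Ch}). For a path of \eqref{tou} observed continuously on $[0,T]$, Kutoyants \cite{K} proved that the rate is $1/T$ and that the limit likelihood ratio is $\exp\{W(u)-|u|/2\}$. He also treated general trends with several thresholds. Su and Chan \cite{SC} obtained a limit of the same type for a quasi-likelihood estimator.

In applications one has neither kind of data. One sees the values
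$$
Y_i=X_{i\Delta},\qquad i=0,\dots,n,\qquad T=n\Delta,
$$
of the diffusion itself. Our goal is to determine how well the threshold can be estimated from them. The answer is as follows.
\begin{center}
\begin{tabular}{lll}
sampling & optimal rate & limit likelihood ratio\\ \hline
$T^2\Delta\to0$ & $T^{-1}$ & as for continuous observations\\
$T^2\Delta\to\tau^2\in(0,\infty)$ & $T^{-1}$ & a new family $Z_\lambda$\\
$T^2\Delta\to\infty$ & $\Delta^{1/4}T^{-1/2}$ & Gaussian shift
\end{tabular}
\end{center}
Between two observations the path explores a region of width $\sd$, and sampling smooths the jump of the trend over this width. The jump looks sharp only if $\sd$ is small compared with the resolution $1/T$ of continuous observations. Thus the familiar condition $n\Delta^2\to0$ is not enough to justify the continuous time theory. For a fixed step the threshold is a regular parameter, and the TAR rate $1/n$ cannot be attained.

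The existing limit theorems for the trend of a discretely observed threshold diffusion assume that the threshold is known (Mazzonetto and Pigato \cite{MP}, Hu and Xi \cite{HX}, Han and Zhang \cite{HZ}). Estimators of the threshold were examined numerically in \cite{MP} and by Yu, Tsai and Rachinger \cite{YTR}. To our knowledge, no optimal rate or limit law was available. Brutsche and Rohde \cite{BR} and Brutsche, Hahn and Rohde \cite{BHR} solved a different problem, in which a driftless process has a jump in its \emph{diffusion} coefficient. There the likelihood is discontinuous and the limit is of Poisson type for every step. The effect of smoothing on a change point in \emph{time} was studied by Istas and Stryhn \cite{IS} for white noise. Amiri and Dachian \cite{AD} found an analogous passage from the singular to the regular case for Poisson processes with a smooth change.

We state the results for \eqref{tou} in Section 2 and for the general model in Section 3. The proofs, which use the method of Ibragimov and Khasminskii \cite{IH}, are in Section 4. Section 5 gives confidence intervals that are valid in all the regimes. Throughout, the diffusion coefficient is known and continuous, and the process is stationary.

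\section{Threshold Ornstein--Uhlenbeck Process}

\subsection{Limit likelihood ratios}

Let $g_t$ be the ${\cal N}(0,t)$ density, let $g=g_1$, and put
$$
s(\xi,\eta)=\sgn(\eta)\,e^{-2(\xi\eta)^+}.
$$
Here $|s|$ is the probability that a Brownian bridge from $\xi$ to $\eta$ touches zero. The same function is the score of the skewness parameter of skew Brownian motion \cite{LMT}. Define
$$
R(u)=\iint g(\eta-\xi)\,s(\xi,\eta)\,s(\xi-u,\eta-u)\,\d\xi\,\d\eta,\qquad
\Psi(u)=\int_0^u\!\!\int_0^uR(x-y)\,\d x\,\d y .
$$
We check in Section 4.1 that $R$ is a continuous covariance function with $\int R=1$ and
$$
\kappa:=R(0)=\frac{\sqrt2+\ln(1+\sqrt2)}{\sqrt\pi}\approx1.295 .
$$
Hence $\Psi(u)\sim\kappa u^2$ at zero and $\Psi(u)\sim|u|$ at infinity. Put $\Psi_\lambda(u)=\lambda\Psi(u/\lambda)$ for $\lambda>0$, and $\Psi_0(u)=|u|$. Let $W_\lambda$ be the centered Gaussian process with stationary increments and $\Ex W_\lambda(u)^2=\Psi_\lambda(u)$. Introduce
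$$
Z_\lambda(u)=e^{W_\lambda(u)-\Psi_\lambda(u)/2},\qquad
\hat u_\lambda=\argmax_uZ_\lambda(u),\qquad
\tilde u_\lambda=\frac{\int uZ_\lambda(u)\,\d u}{\int Z_\lambda(u)\,\d u}.
$$
The process $W_0$ is a two-sided Wiener process, so $Z_0$ is the limit in \cite{K}. For $\lambda>0$ the process $W_\lambda$ is differentiable in mean square.

\subsection{Threshold estimation}

Suppose that $\vartheta=(\rho_1,\rho_2,\theta)$ is unknown and lies in a bounded open box $\Theta$, on whose closure $\rho_i>0$, $\rho_1\ne\rho_2$ and $\theta\ne0$. Let $f(\vartheta,x)$ be the invariant density and $p(\vartheta;x,y)$ the transition density over time $\Delta$. The likelihood is
$$
L(\vartheta)=f(\vartheta,Y_0)\prod_{i=0}^{n-1}p(\vartheta;Y_i,Y_{i+1}).
$$
The maximum likelihood estimator (MLE) $\hat\vartheta$ maximizes $L$ on $\bar\Theta$. The Bayesian estimator (BE) $\tilde\vartheta$ is the posterior mean for a prior density that is continuous and positive on $\bar\Theta$. Put $\Gamma^2=(\rho_2-\rho_1)^2\theta^2f(\vartheta,\theta)/\sigma^2$.

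\begin{proposition}\label{P1}
Let $T\to\infty$. If $T\sd\to\tau<\infty$, then, with $\lambda=\tau\sigma\Gamma^2$,
$$
T(\hat\theta-\theta)\Longrightarrow\hat u_\lambda/\Gamma^2,\qquad T(\tilde\theta-\theta)\Longrightarrow\tilde u_\lambda/\Gamma^2 .
$$
If $\Delta\to0$ and $T\sd\to\infty$, then for both estimators the error multiplied by $T^{1/2}\Delta^{-1/4}$ converges to ${\cal N}(0,\sigma/(\kappa\Gamma^2))$. If $\Delta$ is fixed, both are asymptotically normal with rate $n^{-1/2}$. The BE is asymptotically efficient in all three cases.
\end{proposition}

This is a special case of Theorem \ref{T1} below.

\section{General Threshold Model}

\subsection{Parametric trend}

We consider the model of \cite{K}, allowing in addition unknown coefficients in the regimes:
\begin{equation}\label{mod}
\d X_t=S(\vartheta,X_t)\,\d t+\sigma(X_t)\,\d W_t,\qquad
S(\vartheta,x)=\sum_{j=1}^{k+1}S_j(\rho,x)\1_{\{\theta_{j-1}<x\le\theta_j\}} .
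\end{equation}
Here $S_j(\rho,x)=G_j(x)+\rho^\top H_j(x)$ with known $G_j,H_j$, and $\theta_0=-\infty$, $\theta_{k+1}=\infty$. The parameter is $\vartheta=(\rho,\theta)\in\Theta=\Theta_0\times\Theta_1\times\dots\times\Theta_k$. The set $\Theta_0$ is a bounded open box in $\mathbb R^d$, $d\ge0$, and $\Theta_j=(\alpha_j,\beta_j)$ are bounded intervals with $\beta_j<\alpha_{j+1}$. Put $\beta_0=-\infty$, $\alpha_{k+1}=\infty$ and $\delta_j(\rho,x)=S_j(\rho,x)-S_{j+1}(\rho,x)$.

\medskip
${\cal ES}$. {\it The functions $G_j,H_j$ are continuous and grow at most linearly. The function $\sigma>0$ is $C^1$, and $\sigma$, $1/\sigma$, $\sigma'$ are bounded.}

\medskip
${\cal A}$. {\it For some $M>0$, all $\vartheta\in\bar\Theta$ and all $|x|\ge M$,}
$$
\sgn(x)\big(S(\vartheta,x)/\sigma(x)-\sigma'(x)/2\big)\le-1/M .
$$

${\cal I}$. {\it Each $\delta_j$ has no zero on $\bar\Theta_0\times\bar\Theta_j$. If $a^\top H_j=0$ on $(\beta_{j-1},\alpha_j)$ for all $j$, then $a=0$.}

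\medskip
The estimators are defined as in Section 2. Let $H(\theta,x)=\sum_jH_j(x)\1_{\{\theta_{j-1}<x\le\theta_j\}}$ and
$$
\Gamma_j^2=\frac{\delta_j(\rho,\theta_j)^2f(\vartheta,\theta_j)}{\sigma(\theta_j)^2},\qquad
\mathbb I=\Ex_\vartheta\frac{H(\theta,X_0)H(\theta,X_0)^\top}{\sigma(X_0)^2},\qquad
\varphi=\max\Big(\frac1T,\frac{\Delta^{1/4}}{\sqrt T}\Big).
$$

\begin{theorem}\label{T1}
Assume ${\cal ES}$, ${\cal A}$ and ${\cal I}$. Let $T\to\infty$ and let $\Delta$ be bounded. Then the quadratic risks of $\hat\theta_j$ and $\tilde\theta_j$ are $O(\varphi^2)$ uniformly on compacts, and on any open set the maximal risk of every estimator of $\theta_j$ is at least $c\varphi^2$. Moreover:
\begin{enumerate}
\item If $T\sd\to\tau\in[0,\infty)$, then, with $\lambda_j=\tau\sigma(\theta_j)\Gamma_j^2$,
$$
T(\hat\theta_j-\theta_j)\Longrightarrow\hat u_{\lambda_j}/\Gamma_j^2,\qquad
T(\tilde\theta_j-\theta_j)\Longrightarrow\tilde u_{\lambda_j}/\Gamma_j^2 .
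$$
\item If $\Delta\to0$ and $T\sd\to\infty$, the model is locally asymptotically normal, and
$$
\frac{\sqrt T}{\Delta^{1/4}}(\hat\theta_j-\theta_j),\quad\frac{\sqrt T}{\Delta^{1/4}}(\tilde\theta_j-\theta_j)\ \Longrightarrow\ {\cal N}\Big(0,\frac{\sigma(\theta_j)}{\kappa\Gamma_j^2}\Big).
$$
\item If $\Delta$ is fixed, the model is locally asymptotically normal, the Fisher information $\mathbb I_\Delta$ of one transition is finite and nondegenerate, and $\sqrt n(\hat\vartheta-\vartheta)$ and $\sqrt n(\tilde\vartheta-\vartheta)$ converge to ${\cal N}(0,\mathbb I_\Delta^{-1})$.
\end{enumerate}
In cases 1 and 2, $\sqrt T(\hat\rho-\rho)$ and $\sqrt T(\tilde\rho-\rho)$ converge to ${\cal N}(0,\mathbb I^{-1})$, and the limits for $\rho,\theta_1,\dots,\theta_k$ are independent. In all cases the convergence is uniform on compacts and all moments converge.

The BE is asymptotically efficient. That is, let $\phi^{-1}$ be the normalizing factor of $\tilde\theta_j-\theta_j$ above and ${\cal R}_j(\vartheta)$ the second moment of the limit. Then for all estimators $\bar\theta_j$ and all $\vartheta_0\in\Theta$,
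\begin{equation}\label{lb}
\lim_{\varepsilon\to0}\liminf_{n\to\infty}\sup_{|\vartheta-\vartheta_0|<\varepsilon}\phi^{-2}\,\Ex_\vartheta(\bar\theta_j-\theta_j)^2\ge{\cal R}_j(\vartheta_0),
\end{equation}
with equality for $\tilde\theta_j$.
\end{theorem}

In cases 2 and 3 the MLE is efficient too. The limit likelihood ratios are identified in Section 4.5. Passing to subsequences, we see that the limit of \cite{K} occurs if and only if $T^2\Delta\to0$.

\subsection{Unknown trend}

The likelihood is not explicit and requires the form of the trend. For small steps both drawbacks can be removed. Take $k=1$ and $\sigma\equiv1$, to which a known $\sigma$ is reduced in Section 4.1. Let $0<\nu\le1$ and $J=[\alpha-1,\beta+1]\subset(-M,M)$. Denote by $\Sigma(\nu,M)$ the class of trends
$$
b(x)=S_1(x)\1_{\{x\le\theta\}}+S_2(x)\1_{\{x>\theta\}},\qquad\theta\in(\alpha,\beta),
$$
such that $|S_j(x)|\le M(1+|x|)$ everywhere, $\sgn(x)b(x)\le-1/M$ for $|x|\ge M$, and
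$$
|S_j(x)-S_j(y)|\le M|x-y|^\nu,\qquad|S_1(x)-S_2(x)|\ge1/M,\qquad x,y\in J .
$$
Write $f$ for the invariant density, $\delta=S_1(\theta)-S_2(\theta)$ and $\Gamma^2=\delta^2f(\theta)$.

The density $f$ has a corner at $\theta$, which suggests locating a corner of the local time (compare the maximum local time estimator in \cite{K}). Put $w=T^{-1/(2\nu+1)}$ and
\begin{gather*}
s_z(x,y)=s\Big(\frac{x-z}{\sd},\frac{y-z}{\sd}\Big),\qquad
V(t)=\frac1T\sum_{i=0}^{n-1}\int_\alpha^ts_z(Y_i,Y_{i+1})\,\d z,\\
Q(t)=V(t)-\frac1{2w}\int_{t-w}^{t+w}V(z)\,\d z .
\end{gather*}
The estimators are
$$
\theta^*=\argmax_{\alpha\le t\le\beta}|Q(t)|,\qquad
\theta^{**}=\frac{\int_\alpha^\beta t\,e^{T\hat\delta Q(t)}\,\d t}{\int_\alpha^\beta e^{T\hat\delta Q(t)}\,\d t},
$$
where $\hat\delta=4Q(\theta^*)/(w\hat f)$ and $\hat f=(2nw)^{-1}\#\{i<n:|Y_i-\theta^*|\le w\}$.

\begin{theorem}\label{T2}
Let $T\to\infty$ and $\Delta\to0$.

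{\rm(i)} Suppose that $T\Delta^{\nu+1/2}\to0$ and $T\sd\to\tau\in[0,\infty]$. Then $\theta^*$ and $\theta^{**}$ have the same rates and limit distributions as the MLE and the BE, respectively, in case 1 or 2 of Theorem \ref{T1}. This holds along every sequence of trends in $\Sigma(\nu,M)$ for which $\delta$ and $f(\theta)$ converge and $\theta$ converges in $(\alpha,\beta)$.

{\rm(ii)} Suppose that $T\Delta^{\nu+1/2}\to\infty$ and that $\Sigma(\nu,M)$ is not empty. Then for all estimators $\bar\theta$ and all $K>0$,
$$
\liminf_{n\to\infty}\sup_{b\in\Sigma(\nu,2M)}\Pb_b\{|\bar\theta-\theta|\ge K\varphi\}\ge1/2 .
$$
\end{theorem}

For Lipschitz regimes, ignorance of the trend therefore costs nothing if $T\Delta^{3/2}\to0$, and it worsens the rate if $T\Delta^{3/2}\to\infty$.

\section{Proofs}

\subsection{Preliminaries}

The map $F(x)=\int_0^x\sigma(y)^{-1}\d y$ turns \eqref{mod} into a process with unit diffusion coefficient and trend $(S/\sigma-\sigma'/2)\circ F^{-1}$. This process again satisfies our conditions, with thresholds $F(\theta_j)$. As $F$ is $C^1$ and bi-Lipschitz, the change of parameter preserves the conditions {\bf B} and {\bf C} below. Given {\bf B}, it changes the limit in {\bf A} only by the substitution $u_j\mapsto u_j/\sigma(\theta_j)$. So we take $\sigma\equiv1$, and also $T\ge1$.

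We write $b,f,p$ for the trend and the densities, and mark a second model by the superscript $\circ$. Sums over $i$ run from $0$ to $n-1$, and $\Ex_x$ is the expectation given $Y_0=x$. The constants $c,C>0$ do not depend on $n$, $\Delta$ or the parameters. For $h\ge0$ put
$$
h_*=\min(h,\sd),\qquad\psi(h)=hh_*/\sd=\min(h,h^2/\sd).
$$
Then $T\psi(\varphi)=1$, and $T\psi(\varphi u)$ lies between $u$ and $u^2$ for $u\ge0$.

{\it The function $R$.} We have
\begin{equation}\label{gs}
g(\eta-\xi)\,|s(\xi,\eta)|=g(|\xi|+|\eta|).
\end{equation}
Hence $\sqrt{g(\eta-\xi)}\,s(\xi,\eta)$ is bounded in modulus by $e^{-(\xi^2+\eta^2)/4}$. Since $R$ is the autocorrelation of this function along the diagonal, it is a continuous covariance function and $|R(u)|\le Ce^{-u^2/4}$. By symmetry $\int s(\xi-u,\eta-u)\,\d u=\eta-\xi$. Using this twice gives $\int R=\int y^2g(y)\,\d y=1$. In $R(0)$ the region $\xi\eta<0$ contributes $\sqrt{2/\pi}$. With $r=|\xi+\eta|$ and $\eta-\xi=rt$, the rest contributes
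$$
\frac1{\sqrt{2\pi}}\int_{-1}^1\int_0^\infty re^{-r^2(1-t^2/2)}\,\d r\,\d t=\frac{\ln(1+\sqrt2)}{\sqrt\pi}.
$$
Finally, for $u\neq0$ the value $\Psi(u)$ is the squared norm of a nonzero function. It follows that
\begin{equation}\label{Psi}
c\,\psi(|h|)\le\Psi_{\sd}(h)\le C\psi(|h|),\qquad\big|\Psi_{\sd}(h)-|h|\big|\le C\sd,\qquad|\Psi_{\sd}'|\le C .
\end{equation}

{\it Ergodicity.} The process is reversible, and $f(x)$ is proportional to $\exp(2\int_0^xb)$. This density is bounded, locally Lipschitz and locally bounded below. It satisfies $f(y)\le Cf(x)e^{-c|y-x|}$ whenever $x$ lies between $0$ and $y$. By Muckenhoupt's criterion \cite[Section 4.5]{BGL} the generator has a spectral gap at least $c$. So the chain $(Y_i)$ has a positive transition operator with gap at least $c\Delta$. This implies the first of the bounds
\begin{gather}
\Var\Big(\frac1n\sum_iF(Y_i)\Big)\le\frac CT\,\Ex F(Y_0)^2,\label{var}\\
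\Pb\Big\{\Big|\frac1n\sum_iF(Y_i)-\Ex F(Y_0)\Big|\ge x\Big\}\le2\exp\Big\{-\frac{cTx^2}{\Ex F(Y_0)^2+x}\Big\}.\label{ber}
\end{gather}
The second holds for $|F|\le1$. It is Bernstein's inequality for stationary reversible chains \cite[Theorem 3.3]{Pa}.

{\it The scheme.} Let $v=(a,u)$ and $Z_n(v)=L(\rho+a/\sqrt T,\theta+\varphi u)/L(\vartheta)$. In cases 1 and 3 we use instead the normalizations stated in Theorem \ref{T1}, which are of the same order. We shall verify three conditions.
\begin{description}
\item[A.] {\it Along every sequence $\vartheta_n\to\vartheta\in\Theta$, the finite dimensional distributions of $Z_n$ converge to those of a field $Z$.}
\item[B.] {\it For each even $m$, $\ \Ex_\vartheta|Z_n^{1/m}(v)-Z_n^{1/m}(v')|^m\le C|v-v'|^{m/2}$.}
\item[C.] $\Ex_\vartheta Z_n^{1/2}(v)\le Ce^{-c|v|}$.
\end{description}
By {\bf B} the likelihood has a continuous version, which we use. By Theorems I.5.1 and I.5.2 of \cite{IH}, conditions {\bf B} and {\bf C} give exponential tail bounds for the normalized MLE and BE. Suppose that also {\bf A} holds and that $Z$ has a unique point of maximum. Then Theorems I.10.1 and I.10.2 of \cite{IH} give the convergence of these estimators to $\argmax Z$ and $\int vZ/\int Z$, with all moments and uniformly on compacts.

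\subsection{One transition}

The following lemma is the basis of all the proofs. It requires no smoothness of the trend. We write $g_\Delta$ for $g_\Delta(y-x)$ and put
$$
\xi=(x-z)/\sd,\qquad\eta=(y-z)/\sd,\qquad\omega_z=e^{\varepsilon(\xi^2+\eta^2)}.
$$

\begin{lemma}\label{L1}
Fix $M$, $\varepsilon>0$ and a compact interval $J$. There are $\Delta_0\le1$ and $C$ such that the following holds for $\Delta\le\Delta_0$, $z\in J$ and all measurable trends $b,b^\circ$ bounded by $M(1+|x|)$.

{\rm(a)} We have $p/g_\Delta+g_\Delta/p\le C\omega_z$ and
$$
\Big|\frac p{g_\Delta}-1\Big|\le C\sd\,\omega_z,\qquad
\Big|\frac p{g_\Delta}-1-\int b(z')s_{z'}\,\d z'\Big|\le C\Delta\,\omega_z .
$$

{\rm(b)} If $b^\circ=b$ outside $J$, then
$$
p^\circ-p=g_\Delta\int(b^\circ-b)(z)D_z\,\d z,\qquad|D_z-s_z|\le C\sd\,|s_z|\,\omega_z .
$$
\end{lemma}

\noindent{\it Proof.} It suffices to prove the bounds with a fixed power of $\omega_z$ and small $\varepsilon$. Center the process at $z$, and rescale space by $\sd$ and time by $\Delta$. The trend becomes $b_z(x)=\sd\,b(z+\sd x)$, and $|b_z(x)|\le C\sd(1+|x|)$. For $t\le1$ consider the parametrix series $q_t=\sum_{m\ge0}q_t^m$, where $q^0_t(x_0,x_1)=g_t(x_1-x_0)$ and
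$$
q_t^m(x_0,x_{m+1})=\int g_{t_0}(y_0)\prod_{i=1}^mb_z(x_i)\frac{y_i}{t_i}g_{t_i}(y_i),\qquad y_i=x_{i+1}-x_i .
$$
The integral is over $x_1,\dots,x_m$ and the simplex $t_0+\dots+t_m=t$. With $U=\sum y_i^2/t_i$ we have $|x_i|\le|x_0|+\sqrt U$. Therefore
$$
\prod_{i=1}^m|b_z(x_i)|\le(C\sqrt{m\Delta})^me^{\varepsilon(x_0^2+U)/4},\qquad
\frac{|y_i|}{t_i}\le\frac C{\sqrt{t_i}}\,e^{\varepsilon y_i^2/(4t_i)} .
$$
The exponential factors change each $g_{t_i}$ into a multiple of $\bar g_{t_i}$, where $\bar g_t=g_{t/(1-\varepsilon)}$. The Dirichlet integral of $(t_1\cdots t_m)^{-1/2}$ over the simplex is at most $C^mm^{-m/2}$. This stays true with the extra factor $t_0^{-1/2}$ produced by differentiation in $x_0$. Hence, for $m\ge1$,
\begin{equation}\label{qm}
|q_t^m(x,y)|+|\partial_xq_t^m(x,y)|\le(C\sd)^me^{\varepsilon x^2}\bar g_t(y-x),
\end{equation}
and the series converge for small $\Delta$. For a bounded trend $q_t$ is the transition density, by iteration of Duhamel's formula. The general case follows by truncating the trend, since \eqref{qm} does not depend on the truncation.

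The function $t\mapsto|\eta|g_t(\eta)/t$ is the density of a Brownian first passage time. So, by the reflection principle and \eqref{gs},
\begin{equation}\label{conv}
\int_0^1g_t(\xi)\frac{\eta}{1-t}g_{1-t}(\eta)\,\d t=\sgn(\eta)\,g(|\xi|+|\eta|)=g(\eta-\xi)s(\xi,\eta).
\end{equation}
Thus $q^1_1(\xi,\eta)=g(\eta-\xi)\int b(z')s_{z'}\d z'$. Together with \eqref{qm} this gives all of (a) except the bound on $g_\Delta/p$. For that bound let $B$ be the Brownian bridge from $\xi$ to $\eta$. Girsanov's formula and Jensen's inequality give
$$
\ln\frac p{g_\Delta}\ge\Ex\int_0^1\Big[b_z(B_t)\frac{\eta-B_t}{1-t}-\frac{b_z(B_t)^2}2\Big]\d t\ge-C\sd(1+\xi^2+\eta^2).
$$
We used here that $\Ex(\eta-B_t)^2/(1-t)^2\le(\eta-\xi)^2+(1-t)^{-1}$.

For (b), subtract the two series and telescope the products of trends. This gives the stated formula with
$$
g(\eta-\xi)D_z=\int_0^1q_t^\circ(\xi,0)\,\partial_xq_{1-t}(0,\eta)\,\d t .
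$$
The terms with $m=0$ give \eqref{conv}. By \eqref{qm} the remainder is at most
$$
C\sd\,e^{\varepsilon\xi^2}\int_0^1\bar g_t(\xi)\Big(1+\frac{|\eta|}{1-t}\Big)\bar g_{1-t}(\eta)\,\d t\le C\sd\,e^{\varepsilon\xi^2}\bar g_1(|\xi|+|\eta|).
$$
The last step uses \eqref{conv} and $\xi^2/t+\eta^2/(1-t)\ge(|\xi|+|\eta|)^2$. Now apply \eqref{gs}. $\square$

\medskip
Since $\varepsilon$ is arbitrary, fixed powers of $\omega_z$ are again denoted by $\omega_z$. For an interval $I\subset J$ of length $h$ put
$$
\bar A_I(x,y)=\int_I|s_z|\,\omega_z\,\d z,\qquad e_I(x)=\int_Ie^{-c(x-z)^2/\Delta}\,\d z .
$$
Fix an even $m$. For small $\varepsilon$, Lemma \ref{L1}(a) and \eqref{gs} give $\Ex_x(|s_z|\omega_z)^m\le Ce^{-\xi^2/4}$. By Minkowski's inequality,
\begin{equation}\label{eI}
(\Ex_x\bar A_I^m)^{1/m}\le Ce_I(x),\qquad e_I\le Ch_*,\qquad\int e_I\le Ch\sd .
\end{equation}
Note that $nh_*h\sd=T\psi(h)$. For a function $F(x,y)$ write
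$$
{\cal M}[F]=\sum_i\big(F(Y_i,Y_{i+1})-\Ex_{Y_i}F\big).
$$

\begin{lemma}\label{L2}
Let $\Delta\le\Delta_0$, $|F_0(x)|\le e_I(x)$ and $|F(x,y)|\le\bar A_I(x,y)$. Then
$$
\Big\|\sum_ie_I(Y_i)\Big\|_m\le Cnh\sd,\qquad\Var\sum_iF_0(Y_i)\le Cnh^2,\qquad\|{\cal M}[F]\|_m^2\le CT\psi(h).
$$
\end{lemma}

\noindent{\it Proof.} Apply Lemma \ref{L1}(a) with $z=y$ and a larger interval, and then the Markov property. For any starting point, the density of $X_t$ is at most $C(1+t^{-1/2})$ within distance $1$ of $J$. Farther away $e_I\le he^{-c/\Delta}$. Hence
\begin{equation}\label{Pt}
\sup_x\Ex_xe_I(X_t)\le Ch\sd\,(1+t^{-1/2}).
\end{equation}
It follows that $\sup_x\Ex_x\sum_ie_I(Y_i)\le Cnh\sd$. Expanding the $m$-th power and conditioning successively gives the first bound.

By \eqref{Pt} the covariance of $F_0(X_0)$ and $F_0(X_t)$ is at most $Ch^2\Delta\,t^{-1/2}$ for $t\le1$. By the spectral theorem it is nonnegative, and at most $Ch^2\Delta\,e^{-ct}$ for $t\ge1$. At $t=0$ it is at most $Ch^2\sd$. Summation over $t=i\Delta$ gives the second bound.

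By Rosenthal's inequality, \eqref{eI} and the first bound,
$$
\Ex|{\cal M}[F]|^m\le C\,\Ex\Big(h_*\sum_ie_I(Y_i)\Big)^{m/2}+Cn\,\Ex e_I(Y_0)^m\le C(T\psi(h))^{m/2}+Ch_*^{m-2}T\psi(h).
$$
It remains to note that $h_*^2\le\sd\,\psi(h)\le T\psi(h)$. $\square$

\subsection{Condition B}

Put
$$
N=T|\rho-\rho^\circ|^2+T\sum_j\psi(|\theta_j-\theta_j^\circ|),\qquad
{\cal D}_m=\Big(\int\big|L^{1/m}-(L^\circ)^{1/m}\big|^m\Big)^{1/m}.
$$
As ${\cal D}_m\le2$, condition {\bf B} follows from
\begin{equation}\label{B}
{\cal D}_m^2\le CN .
\end{equation}
The quantity ${\cal D}_m$ is a metric, so we may change $\rho$ and the $\theta_j$ one at a time. We may also assume $N\le1$. Since $x\mapsto|x^{1/m}-1|^m$ is convex, ${\cal D}_m$ does not decrease when observations are added. Subdividing the step, we may thus assume $\Delta\le\Delta_0$. Finally,
$$
{\cal D}_m^m\le(\Ex+\Ex^\circ)|\ln(L^\circ/L)|^m,\qquad
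|\ln(f^\circ/f)(x)|\le C|\theta-\theta^\circ|+C|\rho-\rho^\circ|(1+x^2),
$$
and by symmetry it suffices to treat $\Ex$.

If only $\rho$ changes, we pass to continuous observations. Then $|b^\circ-b|\le C|\rho-\rho^\circ|(1+|x|)$. Girsanov's formula and Burkholder's inequality give $\|\ln(L^\circ/L)\|_m\le C(\sqrt N+N)$.

If only $\theta_j$ changes, let $I$ be the interval between its two values and $\ell=\ln(p^\circ/p)$. By Lemma \ref{L1} and \eqref{eI},
$$
|\ell|\le\frac{|p^\circ-p|}{\min(p,p^\circ)}\le C\bar A_I,\qquad
0\le-\Ex_x\ell\le\int\frac{(p-p^\circ)^2}{p^\circ}\,\d y\le Ch_*e_I(x).
$$
Lemma \ref{L2} bounds the martingale part of $\sum_i\ell(Y_i,Y_{i+1})$ in $L^m$ by $C\sqrt N$, and its compensator by $CN$. The initial term is at most $Ch\le C\sqrt N$. This proves \eqref{B}.

\subsection{Condition C}

It suffices to prove that
\begin{equation}\label{C}
\int\sqrt{LL^\circ}\le Ce^{-cN}.
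\end{equation}

{\it Step 1. Separation by the invariant density.} We claim that
$$
\|f-f^\circ\|_1\ge c|\vartheta-\vartheta^\circ| .
$$
Choose compact intervals $J_j\subset(\beta_{j-1},\alpha_j)$ so large that the second part of ${\cal I}$ holds on them, and choose $x_j\in J_j$. On $J_j$ the function $\Phi=\ln(f^\circ/f)$ equals $\Phi(x_j)+2(\rho^\circ-\rho)^\top\int_{x_j}^xH_j$. By equivalence of norms in finite dimension,
$$
|\rho-\rho^\circ|+\sum_j|\Phi(x_j)|\le C\sum_j\int_{J_j}|\Phi|\le C\|f-f^\circ\|_1 .
$$
Also $\Phi(x_{j+1})-\Phi(x_j)=2\int_{\theta_j}^{\theta_j^\circ}\delta_j(\rho,z)\,\d z+O(|\rho-\rho^\circ|)$, and $|\delta_j|\ge c$. The claim follows.

For any event $E$ the left side of \eqref{C} is at most $\Pb(E)^{1/2}+\Pb^\circ(E^c)^{1/2}$. Use the test based on the empirical mean of $\1_{\{f>f^\circ\}}$. Then \eqref{ber} gives
$$
\int\sqrt{LL^\circ}\le Ce^{-cT|\vartheta-\vartheta^\circ|^2}.
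$$
Let $h=|\theta_j-\theta_j^\circ|$ be the largest difference of thresholds, and let $K$ be a large constant. If $\psi(h)\le K|\vartheta-\vartheta^\circ|^2$, then \eqref{C} is proved. In the opposite case
\begin{equation}\label{small}
\max(h,\sd)<1/K,\qquad\Delta|\rho-\rho^\circ|^2\le h_*^2/K,\qquad N\le CT\psi(h).
\end{equation}

{\it Step 2. Separation by one transition.} Let $I$ be the interval between $\theta_j$ and $\theta^\circ_j$, and let $I^*$ be its $\sd$-neighborhood. We show that
\begin{equation}\label{hel}
{\cal H}(x)^2:=\int(\sqrt p-\sqrt{p^\circ})^2\,\d y\ge ch_*^2,\qquad x\in I^* .
\end{equation}
First let $\rho^\circ=\rho$. By \eqref{gs},
$$
\int\sgn(y-x)\,g_\Delta s_z\,\d y=2\int_{2|\xi|}^\infty g(t)\,\d t>0 .
$$
On $I$ the function $b^\circ-b$ has constant sign and modulus at least $c$. A part of $I$ of length at least $h_*$ lies within $2\sd$ of $x$. The other thresholds are at distance at least $c$ from $x$. So Lemma \ref{L1}(b) gives
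$$
\Big|\int\sgn(y-x)(p^\circ-p)\,\d y\Big|\ge ch_*-C\sd\,h_*-Che^{-c/\Delta}\ge ch_*/2
$$
for large $K$. The left side is at most $2{\cal H}(x)$. By Girsanov's formula, the change from $\rho$ to $\rho^\circ$ alters ${\cal H}(x)$ by at most $C\sd|\rho-\rho^\circ|$. By \eqref{small} this is at most $Ch_*/\sqrt K$, and \eqref{hel} follows.

{\it Step 3.} Let $E$ be the event that fewer than $n\Pb\{Y_0\in I^*\}/2$ of the points $Y_i$ fall in $I^*$. We have $\Pb\{Y_0\in I^*\}\ge c\max(h,\sd)$, so \eqref{ber} gives $\Pb(E)\le2e^{-cT\psi(h)}$. Outside $E$,
$$
\prod_i\big(1-{\cal H}(Y_i)^2/2\big)\le\exp\{-cnh_*^2\max(h,\sd)\}=e^{-cT\psi(h)} .
$$
The ratio of $\sqrt{L^\circ/L}$ to this product has expectation at most $1$, by the Markov property. Hence $\Ex\sqrt{L^\circ/L}\le\Pb(E)^{1/2}+e^{-cT\psi(h)}$, which proves \eqref{C}.

\subsection{Condition A}

Let $f,p$ correspond to $\vartheta_n$ and $f^v,p^v$ to the perturbed parameter. Put $r^v=2(\sqrt{p^v/p}-1)$. We use a standard argument of Le Cam (see \cite{Sw}).

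\begin{lemma}\label{L3}
Suppose that functions $\chi^v$ of $(Y_0,Y_1)$, depending on $n$, satisfy
$$
n\Ex(r^v-\chi^v)^2\to0,\qquad n\Ex(\chi^v)^2=O(1),\qquad n\Ex(\chi^v)^2\1_{\{|\chi^v|>\varepsilon\}}\to0
$$
for all $\varepsilon>0$, and that $\sum_i\Ex_{Y_i}\chi^v\chi^{v'}\to{\cal K}(v,v')$ in probability, with ${\cal K}$ nonrandom. Then the ${\cal M}[\chi^v]$ are jointly asymptotically normal with covariance ${\cal K}$, and
$$
\ln Z_n(v)={\cal M}[\chi^v]-{\cal K}(v,v)/2+o_P(1).
$$
\end{lemma}

\noindent{\it Proof.} The hypotheses pass from $\chi^v$ to $r^v$. They imply that the maxima over $i$ of $|r^v(Y_i,Y_{i+1})|$ and $\Ex_{Y_i}(r^v)^2$ tend to zero, and that $\sum_ir^v(Y_i,Y_{i+1})^2\to{\cal K}(v,v)$. Moreover $\Ex_xr^v=-\Ex_x(r^v)^2/4$. Thus $\sum_i(\Ex_{Y_i}\chi^v)^2\to0$, and the martingale central limit theorem applies. The expansion follows from $2\ln(1+r/2)=r-r^2/4+o(r^2)$ and $(f^v/f)(Y_0)\to1$. $\square$

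\medskip
{\it Cases 1 and 2.} Let $h_j$ be the shift of $\theta_j$ and $I_j$ the interval it sweeps. Write $\delta_j=\delta_j(\rho,\theta_j)$ and take
$$
\chi^v=\chi_0+\sum_j\delta_jA_j,\qquad\chi_0=\frac{a^\top H(\theta,x)(y-x)}{\sqrt T},\qquad A_j=\int_{\theta_j}^{\theta_j+h_j}s_z\,\d z .
$$
Let $p^a$ be the density with only $\rho$ perturbed. Write $\sqrt{p^v}-\sqrt{p^a}=(p^v-p^a)/(\sqrt{p^v}+\sqrt{p^a})$ and apply Lemma \ref{L1}(b). By Lemma \ref{L1}(a) the densities may be exchanged with relative error $O(\sd\,\omega_z)$. Since $\delta_j(\cdot,\cdot)$ is continuous, we get, uniformly in $(x,y)$,
$$
2(\sqrt{p^v}-\sqrt{p^a})=\sqrt p\,\sum_j\big(\delta_jA_j+o(1)\bar A_{I_j}\big).
$$
Here $n\Ex\bar A_{I_j}^2\le CT\psi(|h_j|)=O(1)$.

Next, $p^a/p=\Ex({\cal E}\,|\,Y_0,Y_1)$, where ${\cal E}$ is the Girsanov density on $[0,\Delta]$. We have
$$
|2\sqrt{\cal E}-2-\ln{\cal E}|\le(\ln{\cal E})^2\max(1,\sqrt{\cal E}),
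$$
and the fourth moment of $\ln{\cal E}$ is $O(n^{-2})$ under both dynamics. Since $H$ is piecewise continuous and of linear growth,
$$
\Ex(\ln{\cal E}-\chi_0)^2\le\frac CT\int_0^\Delta\Ex|H(\theta,X_t)-H(\theta,X_0)|^2\,\d t+\frac{C\Delta^2}T=o(1/n).
$$
Hence $n\Ex(\sqrt{\cal E}-1-\chi_0/2)^2\to0$. As $\chi_0$ is a function of $(Y_0,Y_1)$, the triangle inequality in the conditional $L^2$ norm yields $n\Ex(\sqrt{p^a/p}-1-\chi_0/2)^2\to0$. So the first two hypotheses of Lemma \ref{L3} hold. The third follows from $n\Ex\chi_0^4\to0$ and $n\Ex A_j^4\le C\Delta\,T\psi(|h_j|)\to0$.

We now compute ${\cal K}$. By \eqref{var} the terms $\chi_0$ contribute $a^\top\mathbb Ia'$. By \eqref{eI} the mixed terms are negligible:
$$
n\Ex|\chi_0A_j|\le C\sqrt T\varphi\to0,\qquad n\Ex|A_jA_l|\le Ce^{-c/\Delta}\to0\quad(j\ne l).
$$
Let $A,A'$ correspond to two shifts $h,h'$ of the same threshold. Lemma \ref{L2} applied to $\Ex_xAA'$ gives
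$$
\Var\sum_i\Ex_{Y_i}AA'\le Cn\varphi_*^2\varphi^2=C/T .
$$
In the mean we may replace $f(x)p(x,y)$ by $f(\theta_j)g_\Delta$, by Lemma \ref{L1}(a). The definition of $R$ then gives
$$
n\Ex AA'=\frac{Tf(\theta_j)}2\big[\Psi_{\sd}(h)+\Psi_{\sd}(h')-\Psi_{\sd}(h-h')\big]+o(1).
$$
In case 1, $T\Psi_{\sd}(u/T)=\Psi_{T\sd}(u)\to\Psi_\tau(u)$, and $\Gamma_j^2\Psi_\tau(u)=\Psi_{\lambda_j}(\Gamma_j^2u)$. In case 2, $T\Psi_{\sd}(\varphi u)\to\kappa u^2$. So {\bf A} holds with
$$
Z(a,u)=e^{a^\top\zeta-a^\top\mathbb Ia/2}\prod_{j=1}^kZ^{(j)}(u_j),\qquad\zeta\sim{\cal N}(0,\mathbb I),
$$
where the factors are independent. In case 1, $Z^{(j)}(u)$ has the law of $Z_{\lambda_j}(\Gamma_j^2u)$. In case 2 it is the Gaussian shift likelihood ratio with information $\kappa\Gamma_j^2$.

\medskip
{\it Case 3.} Choose an integer $l$ with $\Delta/l\le\Delta_0$. The transition density for the step $\Delta/l$ is $C^1$ in $\vartheta$ as long as no threshold equals $y$. For $\rho$ this follows by termwise differentiation of the series in Lemma \ref{L1}. For $\theta_j$ it follows from part (b), because $D_z$ is continuous in $(z,\vartheta,\vartheta^\circ)$ for $z\ne y$, by dominated convergence.

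Let $P,P^v$ be the densities of $(X_0,X_{\Delta/l},\dots,X_\Delta)$ at $\vartheta_n$ and at $\vartheta_n+v/\sqrt n$. Then $\sqrt n(P^v-P)$ converges almost everywhere to a limit that is linear in $v$. By \eqref{B}, applied to a sample of fixed size, $\sqrt n((P^v)^{1/4}-P^{1/4})$ is bounded in $L^4$. Also $P^{1/4}$ and $(P^v)^{1/4}$ converge in $L^4$. Factoring the difference of fourth powers and using Vitali's theorem, we see that $\sqrt n(P^v-P)$ converges in $L^1$.

Integrating out the intermediate variables shows that $\sqrt n(f^vp^v-fp)$ converges in $L^1$. The $L^4$ bound persists for these marginal densities. Factoring a difference of squares now shows that $\sqrt n(\sqrt{f^vp^v}-\sqrt{fp})$ converges in $L^2$. So does $\sqrt n(\sqrt{f^v}-\sqrt f)$, by the explicit form of $f$. Therefore
$$
\sqrt{nfp}\;r^v\longrightarrow v^\top\dot\ell\,\sqrt{f(\vartheta,\cdot)\,p(\vartheta;\cdot,\cdot)}\quad\text{in }L^2,
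$$
where $\dot\ell$ is the score at $\vartheta$. This convergence makes $n(r^v)^2$ uniformly integrable. By truncation and \eqref{var}, Lemma \ref{L3} applies with $\chi^v=r^v$ and ${\cal K}(v,v')=v^\top\mathbb I_\Delta v'$, where $\mathbb I_\Delta=\Ex\dot\ell\dot\ell^\top$. By {\bf C} and Fatou's lemma $e^{-v^\top\mathbb I_\Delta v/8}\le Ce^{-c|v|}$, so $\mathbb I_\Delta$ is nondegenerate.

\medskip
{\it End of the proof of Theorem \ref{T1}.} The maximum of $Z_\lambda$ is unique, because $\ln Z_\lambda$ is a continuous Gaussian process with nondegenerate increments \cite[Lemma 2.6]{KP}. The upper bounds on the risks and the limit laws now follow from the cited theorems of \cite{IH}. By \eqref{B} with $m=2$, two models whose thresholds differ by $\varepsilon\varphi$ have squared Hellinger distance at most $C\varepsilon$. This gives the lower bound $c\varphi^2$.

To prove \eqref{lb}, apply the results obtained to a small box around $\vartheta_0$ with the uniform prior. The supremum in \eqref{lb} is at least the Bayes risk. By Fatou's lemma the lower limit of this risk is at least the average of ${\cal R}_j$ over the box. Since the risks of the BE converge along all sequences $\vartheta_n\to\vartheta$, the function ${\cal R}_j$ is continuous. This gives \eqref{lb} and the equality for the BE. $\square$

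\subsection{Proof of Theorem \ref{T2}}

Lemmas \ref{L1} and \ref{L2} hold uniformly on $\Sigma(\nu,M)$. Put $\gamma=\delta f(\theta)$, and denote by a bar the moving average over $[t-w,t+w]$, so that $Q=V-\bar V$. The hypothesis of (i) means that $\sd=o(w)$. We also have $w^\nu=(Tw)^{-1/2}$ and $T\varphi=\max(1,T\sd)^{1/2}$. Hence
\begin{equation}\label{w}
T\varphi\,w^\nu\to0 .
\end{equation}

{\it The mean.} Let $R_\Delta(x)=\Delta^{-1/2}R(x/\sd)$. Use $\int g_\Delta s_z\,\d y=0$, the last bound of Lemma \ref{L1}(a) and $|f(x)-f(z)|\le C|x-z|$. They give, uniformly for $z\in[\alpha-w,\beta+w]$,
$$
\Ex V'(z)=\frac1\Delta\iint f(x)\,p\,s_z\,\d x\,\d y=f(z)\,(b*R_\Delta)(z)+O(\sd).
$$
The function $b(x)+\frac\delta2\sgn(x-\theta)$ is $\nu$-H\"older on $J$, apart from its value at $\theta$. Also $\sgn*R_\Delta=\Psi'_{\sd}$. Consequently
$$
\Ex V'(z)=\mu(z)-\frac\gamma2\Psi'_{\sd}(z-\theta)+O(\Delta^{\nu/2}),
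$$
where $\mu(z)=f(z)b(z)+\frac\gamma2\sgn(z-\theta)$ extends to a $\nu$-H\"older function. Subtracting the moving average annihilates affine functions. Therefore
\begin{equation}\label{EQ}
\Ex Q(t)=\frac\gamma2\big(\bar\Psi_{\sd}-\Psi_{\sd}\big)(t-\theta)+\varrho(t),\qquad|\varrho|\le Cw^{1+\nu},\quad|\varrho'|\le Cw^\nu .
\end{equation}

{\it The fluctuations.} Write ${\cal V}=V-\Ex V={\cal V}_1+{\cal V}_2$, where ${\cal V}_1(t)=T^{-1}{\cal M}[\int_\alpha^ts_z\d z]$. By Lemma \ref{L1}(a), $|\Ex_x\int_Is_z\d z|\le C\sd\,e_I(x)$. So Lemma \ref{L2} gives, for $|t-t'|=h$,
$$
\|{\cal V}_1(t)-{\cal V}_1(t')\|_m\le C\sqrt{\psi(h)/T},\qquad\|{\cal V}_2(t)-{\cal V}_2(t')\|_2\le Ch/\sqrt T .
$$
Take $m>\max(2,1/\nu)$. Since $\psi(xh)\le x\psi(h)$ for $x\le1$, dyadic chaining shows that the same bounds hold for the oscillations on any interval of length $h$. Cover $[\alpha-w,\beta+w]$ by $O(1/w)$ intervals of length $w$. The largest oscillation of ${\cal V}$ on them is $O_P(w^{-1/m}\sqrt{w/T})=o_P(w)$. With \eqref{EQ} and \eqref{Psi} we obtain
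\begin{equation}\label{glob}
\sup_{\alpha\le t\le\beta}\Big|Q(t)-\frac\gamma{4w}\big((w-|t-\theta|)^+\big)^2\Big|=o_P(w).
\end{equation}
Thus $\theta^*-\theta=o_P(w)$ and $4Q(\theta^*)/w-\gamma\to0$. Moreover $\theta^*$ maximizes $\delta Q$ with probability tending to one. Compare the window in $\hat f$ with the windows of half-width $(1\pm\varepsilon)w$ centered at $\theta$, and use \eqref{var}. This gives $\hat f-f(\theta)\to0$, and so $\hat\delta-\delta\to0$ in probability.

{\it The local expansion.} The function $\bar\Psi_{\sd}$ is even, and its second derivative is $O(1/w)$ by \eqref{Psi}. The derivative of $\bar{\cal V}$ is $({\cal V}(t+w)-{\cal V}(t-w))/(2w)$, which is $O_P(w^\nu)$ uniformly for $|t-\theta|\le w$. Hence, uniformly for $|h|\le w$,
\begin{equation}\label{loc}
Q(\theta+h)-Q(\theta)={\cal V}(\theta+h)-{\cal V}(\theta)-\frac\gamma2\Psi_{\sd}(h)+O(h^2/w)+O_P(w^\nu)|h| .
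\end{equation}
Normalize $h$ as in Theorem \ref{T1}, with local parameter $u$, and multiply \eqref{loc} by $T\hat\delta$. For bounded $u$ the last two terms tend to zero, by $\sd=o(w)$ and \eqref{w}. So does the contribution of ${\cal V}_2$, because $\sqrt T\varphi\to0$. The contribution of ${\cal V}_1$ is $\hat\delta{\cal M}[A]$, with $A$ as in Section 4.5. The limit of ${\cal M}[A]$ was found there using only the lemmas and the equicontinuity of $S_1-S_2$, and the moment bound gives tightness. Thus $T\hat\delta(Q(\theta+h)-Q(\theta))$ converges weakly, in the uniform topology on compacts, to $\ln Z^{(1)}(u)$.

It remains to bound the tails. Let $\varphi\le|h|\le\varepsilon w$ with $\varepsilon$ small. We have
$$
h^2/w=\psi(|h|)\max(|h|,\sd)/w,\qquad w^\nu|h|\le w^\nu T\varphi\,\psi(|h|).
$$
So the last two terms of \eqref{loc} are small compared with $\Psi_{\sd}(h)$. By Chebyshev's inequality, the oscillation of ${\cal V}$ on $|h|\le2^{l+1}\varphi$ exceeds $\varepsilon\psi(2^l\varphi)$ with probability at most $C\varepsilon^{-2}2^{-l}$. Therefore, with probability as close to one as we wish for large $K$ and $n$,
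$$
T\hat\delta\big(Q(\theta+h)-Q(\theta)\big)\le-c|h|/\varphi\qquad\text{for }K\varphi\le|h|\le\varepsilon w .
$$
For $|h|>\varepsilon w$ the left side is at most $-cTw$, by \eqref{glob}, and $Tw$ is a positive power of $T$. Hence the region $|h|>K\varphi$ does not contain the maximum, and its contribution to the normalized integrals defining $\theta^{**}$ is small for large $K$. This proves (i).

\medskip
{\it Proof of} (ii). Here $\varphi=\Delta^{1/4}T^{-1/2}$ for large $n$. Fix $b\in\Sigma(\nu,M)$, $\varepsilon>0$ and a smooth probability density $k_0$ supported in $[-1,1]$. Put $h=2K\varphi$. Define $b^\circ$ by moving the threshold to $\theta+h$ and subtracting from both $S_1$ and $S_2$ the function
$$
\frac1{\varepsilon\sd}\,k_0\Big(\frac{x-\theta}{\varepsilon\sd}\Big)\int_\theta^{\theta+h}(S_1-S_2)(z)\,\d z .
$$
Its $\nu$-H\"older norm is of order $h\Delta^{-(1+\nu)/2}=2K(T\Delta^{\nu+1/2})^{-1/2}\to0$. So $b^\circ\in\Sigma(\nu,2M)$ for large $n$. The difference $b^\circ-b$ has integral zero and $L^1$ norm at most $Ch$. It is supported in $|z-\theta|\le\varepsilon\sd$. By Lemma \ref{L1},
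$$
\frac{p^\circ}p-1=\int(b^\circ-b)(z)\big[s_z-s_\theta+O(\sd)|s_z|\omega_z\big]\,\d z,
$$
and on this support
$$
\Ex(s_z-s_\theta)^2\le C\sd\Big(\sup_{|u|\le\varepsilon}(R(0)-R(u))+\sd\Big).
$$
We have $nh^2\sd=4K^2$ and $\sup|\ln(f^\circ/f)|\to0$. Hence the Kullback--Leibler divergence between the two laws of the sample is at most
$$
Cn\,\Ex(p^\circ/p-1)^2+o(1)\le CK^2\sup_{|u|\le\varepsilon}(R(0)-R(u))+o(1).
$$
This is arbitrarily small for small $\varepsilon$. The two thresholds differ by $2K\varphi$, so (ii) follows from Le Cam's two point inequality. $\square$

\section{Confidence Intervals}

For given $n$ and $\Delta$ it may be unclear which limit in Theorem \ref{T1} is the relevant one. Interval estimation does not require this choice. Let $\Pi_n$ be the posterior distribution function of $\theta_j$. In the setting of Theorem \ref{T2}, let it be the distribution function of the density proportional to $e^{T\hat\delta Q(t)}$ on $[\alpha,\beta]$.

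\begin{proposition}\label{P2}
In cases 1--3 of Theorem \ref{T1}, and under the conditions of Theorem \ref{T2}{\rm(i)}, the value of $\Pi_n$ at the true threshold converges in distribution to the uniform law on $[0,1]$. Hence $[\Pi_n^{-1}(\varepsilon/2),\Pi_n^{-1}(1-\varepsilon/2)]$ is a confidence interval of asymptotic level $1-\varepsilon$.
\end{proposition}

\noindent{\it Proof.} Conditions {\bf A}, {\bf B} and {\bf C} imply the joint convergence of the integrals of $Z_n$, as in Theorem I.10.2 of \cite{IH}. Thus
$$
\Pi_n(\theta_j)\Longrightarrow\pi_\vartheta=\int_{u_j<0}Z(v)\,\d v\Big/\int Z(v)\,\d v .
$$
The law of $\pi_\vartheta$ depends neither on the prior nor on the box $\Theta$. It is continuous in $\vartheta$, because the convergence holds along all sequences $\vartheta_n\to\vartheta$. If $\vartheta$ is drawn from the prior, then $\Pi_n(\theta_j)$ is exactly uniform. So the average of the laws of $\pi_\vartheta$ over any small box is uniform. Shrinking the box to a point shows that $\pi_\vartheta$ is uniform.

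In the setting of Theorem \ref{T2}(i), Section 4.6 gives the limit $\int_{u<0}Z^{(1)}/\int Z^{(1)}$. Each such variable occurs as some $\pi_\vartheta$ in case 1 or 2, and is therefore uniform. $\square$

\end{document}
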